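# Turbulence spreading and wave-vector matching: sharp subdiffusive laws on a lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A puff of wave turbulence has been predicted to spread as $t^{1/3}$ under three-wave interactions and as $t^{1/4}$ under four-wave interactions, regardless of other details. We prove a sharp spreading law for the golden-rule kinetic equation on a lattice, and find that the exponent also depends on a conservation law. The predicted exponents hold when the resonances can displace the center of energy. For long drift waves on rational surfaces, wave-vector matching forbids this, and the laws become $t^{1/5}$ and $t^{1/6}$. A single formula covers both cases and their mixtures. It bounds every moment from above and below, and allows disordered, time-dependent couplings. There are no Lévy flights, and a matched puff has a sharp front. For uniform couplings, every scaling limit obeys a local nonlinear transport equation of second or fourth order.

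## I. INTRODUCTION

Turbulence excited in one layer of a plasma leaks into the stable layers around it [1]. The simplest measure of this effect is the width $\Delta n$ of an isolated puff, without drive or damping. The same question arises for wave packets in nonlinear lattices with localized linear modes.

Existing theory rests on scaling arguments. Nonlinear diffusion models give $\Delta n\propto t^{1/3}$ for weak drift-wave turbulence [2,3]. Milovanov and Rasmussen [4], and then Milovanov, Iomin and Rasmussen [5], applied Fermi's golden rule to resonant waves on a lattice. They obtained $t^{1/3}$ for three waves and $t^{1/4}$ for four, and concluded that the number of waves alone fixes the exponent. Reference [5] maps these laws onto a comb and arrives at fractional transport equations, with Lévy flights in the three-wave case. For disordered lattices, Basko [6] and Nazarenko, Soffer and Tran [7] wrote four-wave kinetic equations and reduced them formally to nonlinear diffusion.

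A separate line of work concerns transport that conserves the center of mass. By a gradient expansion, Han, Lake and Ro [8] found fourth-order equations, with widths $t^{1/5}$ for classical particles and $t^{1/6}$ for dense bosons. Their dense-boson equation is Eq. (19) below with $p=4$ and $r=2$. Equations of this form also occur as spectral models of wave turbulence [9]. Rigorous results exist for related mass-action networks on a circle or under confinement [10,11].

We know of no published proof of a spreading law for a lattice wave kinetic equation in either setting. Such an equation has no maximum principle in general, its entropy diverges for a puff, and the gradient expansion fails at the edge of the puff.

In this study we prove such a law for a broad class of resonance networks. The main tool is that $\sum_n T_n^q$ increases for small $q>0$, where $T_n$ is the intensity. The idea of combining power entropies with a Bernis inequality comes from thin-film theory [12,13], and Ref. [10] includes a related discrete inequality. Here the estimate is needed on a disordered lattice, with arbitrarily large jumps of intensity.

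The paper is organized as follows. Section II gives the model and the spreading law, which is proved in Secs. III and IV. Section V treats the front of a matched puff. Transport equations are derived in Sec. VI, and Sec. VII is a summary. Appendix A proves the discrete Bernis inequality.

## II. GENERAL CASE

### A. Three- and four-wave interactions

Let $T_n\ge0$ be the intensity on the radial site $n\in\mathbb Z$, and put $\beta_n=1/T_n$. A *resonance* $\alpha$ is a list of $p_\alpha\ge3$ legs $(n_i,\lambda_i)$. Here $n_i$ is the site of the $i$th wave, and $\lambda_i$ is its frequency, signed according to whether the wave is created or absorbed. Sites may repeat. Frequency matching means $\sum_i\lambda_i=0$. For a function $f$ on the lattice, write

$$f[\alpha]=\sum_i\lambda_i f_{n_i},\qquad \Pi_\alpha=\prod_i T_{n_i}.$$

The golden rule gives the standard kinetic equation [14],

$$\frac{d}{dt}\sum_n f_nT_n=\sum_\alpha f[\alpha]\,\Phi_\alpha,\qquad \Phi_\alpha=w_\alpha\Pi_\alpha\,\beta[\alpha].\tag{1}$$

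The flux $\Phi_\alpha$ is a polynomial in the intensities, and $w_\alpha\ge0$ is proportional to the squared matrix element. For example, the triad with legs $(n-1,1)$, $(n+1,1)$, $(n,-2)$ has

$$\Phi=w\,(T_nT_{n-1}+T_nT_{n+1}-2T_{n-1}T_{n+1}).$$

Replacing $(n,-2)$ by two legs $(n,-1)$ gives a quartet, with the same flux multiplied by $T_n$.

As in Ref. [5], each radial state has a single intensity. If a site carries several waves, as it must for the triad above, they are taken to share one Rayleigh–Jeans temperature. With one wave per site and $\lambda_i=\pm1$, Eq. (1) is the four-wave equation of Ref. [7]. We normalize $\sum_nT_n=1$. A total energy $\mathcal E$ multiplies $w_\alpha$ by $\mathcal E^{p_\alpha-2}$.

### B. Wave-vector matching

Call a resonance *matched* if

$$\sum_i\lambda_i n_i=0.\tag{2}$$

Matched resonances conserve the center of energy $\sum_n nT_n$.

This is the natural case for waves attached to rational surfaces. In a slab with shear length $L_s$, the wave $(k_y,k_z)$ sits at $x=-L_sk_z/k_y$. A long drift wave has $\omega=v_*k_y$. Hence $\omega x=-v_*L_sk_z$, and Eq. (2) is the matching condition for $k_z$. Toroidal coupling, dispersion or disorder can produce unmatched resonances, so we allow both kinds.

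### C. The spreading law

We make four assumptions, with a fixed constant $L$.

**(A)** Each resonance has at most $L$ legs, its sites are at most $L$ apart, and $1/L\le|\lambda_i|\le L$. Each site belongs to at most $L$ resonances. Resonances confined to one site have zero flux and are ignored.

**(B)** The resonances form two families, $r=1,2$. Those in family 2 are matched, while those in family 1 need not be. In family $r$, each resonance has at least $p_r\ge3$ legs, and $0\le w_\alpha(t)\le L\kappa_r$. A family with $\kappa_r=0$ is absent.

**(C)** For every $n$, family $r$ contains the following *basic* resonances, with $p_r$ legs and $w_\alpha\ge\kappa_r$.

- For $r=1$: one leg on $n'$ and the rest on $n$, for both $n'=n\pm1$.
- For $r=2$: one leg on each of $n\pm h$ and the rest on $n$. This is required for $h=1$, and for each $h$ that is the distance between consecutive sites of some resonance of family 2.

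The pairs $(n,n+h)$ occurring here are the *bonds* of the family, with $h=1$ for $r=1$.

**(D)** All moments of $T(0)$ are finite, and $T_n(0)\ge\exp[-A(1+|n|^3)]$ for some $A$.

Apart from these bounds, the couplings are arbitrary measurable functions of time and may differ from site to site. Condition (D) admits exponential and Gaussian tails. Some seed condition is necessary, since a single excited site is stationary when $\kappa_1=0$.

Define $z_r=p_r+2r-2$ and

$$\boxed{\,N(t)=\max\left\{(\kappa_1t)^{1/p_1},\ (\kappa_2t)^{1/(p_2+2)}\right\}=\max_r(\kappa_rt)^{1/z_r}.\,}\tag{3}$$

**Theorem 1.** *For each $s>0$ there is $N_0$, depending only on $s$, $L$ and the initial state, such that $N=N(t)\ge N_0$ implies*

$$c_sN^s\le\sum_n|n|^s\,T_n(t)\le C_sN^s.\tag{4}$$

*Moreover, the number of sites with $T_n(t)\ge c/N$ lies between $cN$ and $N/c$. The positive constants $c_s,C_s,c$ depend only on $s$ and $L$.*

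Thus the dispersion and the number of excited states both give $\Delta n\asymp N(t)$. The constants do not depend on $\kappa_1$ or $\kappa_2$, so the theorem also covers the crossover between the two families.

## III. THE ENTROPY ESTIMATE

### A. Preliminaries

Let $M_\alpha$ and $m_\alpha$ be the largest and smallest intensities in $\alpha$, and let $n_\alpha$ be a site with intensity $M_\alpha$. The energy beyond a distance $X$ is

$$\mu(X)=\sum_{|n|\ge X}T_n.$$

Equation (1) is locally Lipschitz in $\ell^1$. In the contribution of $\alpha$ to $\dot T_n$, the term containing $\beta_n$ is nonnegative, and every other term contains a factor $T_n$. This contribution is therefore at least

$$-Cw_\alpha T_nM_\alpha^{p_\alpha-2}.\tag{5}$$

So positivity and total energy are preserved, and the solution is global. Since $|\Phi_\alpha|\le Cw_\alpha M_\alpha$, all moments stay finite by Gronwall's inequality.

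Fix $0<q\le1/4$, and set

$$F=\sum_nT_n^q,\qquad d_\alpha=\frac{w_\alpha}{\kappa_r}\,\Pi_\alpha\,\beta[\alpha]^2\,m_\alpha^q,\qquad \mathcal D_r=\sum_{\alpha\in\text{family }r}d_\alpha.$$

Finiteness of the moments makes $F$ finite. Within one family we write $p=p_r$, $z=z_r$ and

$$\gamma=p-2+q,\qquad \Gamma=\gamma+2r-1=z-1+q.$$

For a bond with intensities $a\ge b$, define

$$B_1=a^\gamma(1-b/a)^2,\qquad B_2=a^{p-2}b^q(1-b/a)^4.$$

**Lemma 1.** *The sum of $B_r$ over the bonds of family $r$ is at most $C\mathcal D_r$, with $C$ independent of $q$.*

The proof is in Appendix A.

### B. An increasing functional

**Lemma 2.** *There is $q_0\in(0,1/4]$, depending only on $L$, such that for $q\le q_0$ and $t_1<t_2$,*

$$F(t_2)-F(t_1)\ge\frac q8\int_{t_1}^{t_2}(\kappa_1\mathcal D_1+\kappa_2\mathcal D_2)\,dt.\tag{6}$$

*Proof.* Fix $\alpha$ and drop its subscript. Put $\delta=1-m/M$ and $y_n=m/T_n$, so that $1-\delta\le y_n\le1$ on $\alpha$. Write

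$$y^{1-q}=q+(1-q)y-e(y).$$

Concavity gives $e\ge0$. The inequality $y^{-q}\ge1+q(1-y)$ gives $e\le q(1-y)^2$. Hence $|e[\alpha]|\le L^2q\delta^2$. The contribution of $\alpha$ to $\dot F/q$ is

$$w\,\Pi\, m^{q-2}\,y[\alpha]\,\big\{(1-q)y[\alpha]-e[\alpha]\big\},\tag{7}$$

while $\kappa_rd_\alpha=w\Pi m^{q-2}y[\alpha]^2$.

Suppose first that all legs but one have $T\ge2L^3m$. Then $|y[\alpha]|\ge1/(2L)$, and for small $q$ the expression (7) is at least $\kappa_rd_\alpha/4$. Otherwise $\Pi\le2L^3m^2M^{p-2}$, and we use Young's inequality. In both cases, (7) is at least

$$\kappa_r\left(\tfrac14d_\alpha-Cq^2M^{p-2}m^q\delta^4\right).\tag{8}$$

To bound the last term, walk along bonds from $n_\alpha$ to a coldest site of $\alpha$. For $r=2$, use only consecutive sites of $\alpha$, so that $T\ge m$ all along the path. Stop when first $T\le M(1-\delta/2)$. The walk has at most $L$ steps, so one step starts at $a\ge M/2$ and has $\ln(a/b)\ge\delta/(2L)$. This bond has $B_r\ge cM^{p-2}m^q\delta^4$.

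Each bond is used by a bounded number of resonances. Lemma 1 therefore gives

$$\sum_{\alpha\in\text{family }r}M_\alpha^{p-2}m_\alpha^q\delta_\alpha^4\le C\mathcal D_r.$$

For small $q_0$, the sum of (8) is at least $\kappa_r\mathcal D_r/8$.

To justify the infinite sum, first differentiate $\sum_{|n|\le K}T_n^q$. By (5), the resonances cut by the boundary contribute at least $-C(\kappa_1+\kappa_2)\mu(K-L)$. The negative terms in (8) are summable. Integrate in time and let $K\to\infty$. ∎

From now on $q\le q_0$, and constants may depend on $q$.

### C. Intensity and flux

Call $n$ an *$h$-spike* if $T_n>3\max(T_{n-h},T_{n+h})$.

**Lemma 3.** *Let $h$ be a bond length of family $r$. Let $n$ be any site if $r=1$, and any site that is not an $h$-spike if $r=2$. Put $u=T_n$. If an integer $\ell\ge1$ satisfies $\varepsilon:=\ell^{2r-1}\mathcal D_r/u^\gamma\le c$, then*

$$|\ln(T_{n+jh}/u)|\le C\varepsilon^{1/(2r)}\le\ln2\qquad(|j|\le\ell).\tag{9}$$

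*Whether or not such an $\ell$ exists,*

$$T_n^\Gamma\le C\mu(|n|)^{2r-1}\mathcal D_r.\tag{10}$$

*Proof.* Consider a site with intensity at least $u/2$, which for $r=2$ is not an $h$-spike. Suppose that the ratio across one of its two bonds exceeds 3. Then $\mathcal D_r\ge c'u^\gamma$. For $r=1$, or for a rising bond, this follows from Lemma 1. For a falling bond with $r=2$, it follows from the second inequality in (A2).

For small $c$, both bonds therefore have ratio at most 3, and each satisfies $B_r\ge c'u^\gamma|\ln(a/b)|^{2r}$. Now walk from $n$ in either direction. By Hölder's inequality and Lemma 1, the sum of $|\ln(a/b)|$ over the first $j\le\ell$ bonds is at most $C\varepsilon^{1/(2r)}\le\ln2$. The next site thus has intensity at least $u/2$ and is not an $h$-spike. Induction gives (9).

If $\ell=1$ is not admissible, then $u^\gamma\le C\mathcal D_r$, and (10) follows from $u\le\mu(|n|)$. Otherwise take the largest admissible $\ell$, so that $u^\gamma\le C\ell^{2r-1}\mathcal D_r$. Walking away from the origin gives $\mu(|n|)\ge\ell u/2$. These two bounds give (10). ∎

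Define

$$\theta=\frac{p-1-q}{\Gamma},\qquad \nu=\frac{1+\theta}{2}=\frac{z-r}{\Gamma}<1.$$

**Lemma 4.** *For any weights $g_\alpha\ge0$ on family $r$,*

$$\sum_\alpha g_\alpha|\Phi_\alpha|\le C\kappa_r\mathcal D_r^{\nu}\Big[\sum_\alpha g_\alpha^2\,M_\alpha\,\mu(|n_\alpha|)^{(2r-1)\theta}\Big]^{1/2}.\tag{11}$$

*Proof.* Put $G=(M^{p-2}m^q)^{1/\gamma}$, which lies between $m$ and $M$. We claim that

$$G^\Gamma\le C\mu(|n_\alpha|)^{2r-1}\mathcal D_r.$$

For $r=1$ this follows from (10). For $r=2$, take the bond from $n_\alpha$ to an adjacent site of $\alpha$. If its ratio is at most 3, then (10) applies to $n_\alpha$. Otherwise $G^\gamma\le CB_2\le C\mathcal D_2$, and $G\le\mu(|n_\alpha|)$ gives the claim.

Next, $\Phi_\alpha^2\le L\kappa_r^2d_\alpha\Pi m^{-q}$, and

$$\Pi m^{-q}\le M^{p-1}m^{1-q}=MG^\gamma m^{1-2q}\le MG^{p-1-q}.$$

The claim and the Cauchy–Schwarz inequality give (11). ∎

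## IV. THE WIDTH OF THE PUFF

### A. Upper bound

Set $s=1/q\ge4$, $\langle n\rangle=(1+n^2)^{1/2}$ and $R^s=\sum_n\langle n\rangle^sT_n$. Hölder's inequality gives, for $X\ge1$,

$$\sum_{|n|>X}T_n^q\le CRX^{-q},\qquad\text{and hence}\qquad F\le CR^{1-q}.\tag{12}$$

Use $f_n=\langle n\rangle^s$ in Eq. (1). In family $r$, the map $f\mapsto f[\alpha]$ annihilates polynomials of degree less than $r$. Therefore $|f[\alpha]|\le C\langle n_\alpha\rangle^{s-r}$.

Also $\mu(|n|)\le\min\{1,(R/\langle n\rangle)^s\}$, which implies

$$\langle n\rangle^{s-2r}\mu(|n|)^{(2r-1)\theta}\le R^{s-2r}$$

provided that $0\le s-2r\le s(2r-1)\theta$. For $r=1$ this holds because $s(1-\theta)=2/\Gamma\le2$. For $r=2$ it holds because $3\theta>1$.

Lemma 4 now gives $dR^s/dt\le C\sum_r\kappa_r\mathcal D_r^{\nu}R^{s-r}$. Since $(1-\nu)\Gamma=r-1+q$, Young's inequality turns this into

$$\frac{d}{dt}R^{1-q}\le\sum_r\kappa_r\left(\eta\,\mathcal D_r+C_\eta R^{1-q-z_r}\right)\tag{13}$$

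for every $\eta>0$.

Fix $t$ with $N=N(t)\ge R(0)$. Suppose that $R(t')>N$ for some $t'\le t$. Integrate (13) from the last earlier time at which $R=N$. By Lemma 2 and $\kappa_rt\le N^{z_r}$,

$$R(t')^{1-q}\le C_\eta N^{1-q}+(8\eta/q)\,F(t').$$

For small $\eta$, Eq. (12) absorbs the last term into the left side. We conclude that

$$\sup_{t'\le t}R(t')\le CN,\qquad \int_0^t\kappa_r\mathcal D_r\,dt'\le CN^{1-q}.\tag{14}$$

Since $q$ can be arbitrarily small, this proves the upper bound in (4) for every $s$.

### B. Isolated spikes

The dissipation $\mathcal D_2$ can be very small for a state made of isolated spikes. We show that such states occupy little time. Let $\sigma(t)$ be the total energy in 1-spikes.

**Lemma 5.** *If $N=(\kappa_2t)^{1/z_2}$, then $t^{-1}\int_0^t\sigma\,dt'\to0$ as $N\to\infty$, uniformly in $\kappa_1$ and $\kappa_2$.*

*Proof.* Put $p=p_2$ and $K=N^{1+1/(2p+2)}$, and consider $S=\sum_{|n|\le K}\ln T_n$. We have $S\le0$, and (D) gives $S(0)\ge-CK^4$, where $C$ now depends on the initial state.

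A resonance inside the window contributes $w_\alpha\Pi_\alpha\beta[\alpha]^2\ge0$ to $\dot S$. For the basic resonance centered on a 1-spike $n$, put $x=T_n/T_{n+1}>3$ and $y=T_n/T_{n-1}>3$. Its contribution is at least

$$\frac{\kappa_2}{L^2}\,T_n^{p-2}\,\frac{(x+y-2)^2}{xy}\ge\frac{4\kappa_2}{9L^2}\,T_n^{p-2}.$$

By (5), the resonances cut by the boundary contribute at least $-C(\kappa_1+\kappa_2)\mu(K-L)$. By (14), the time integral of this term is $O(N^{L+2}(N/K)^s)$, which tends to zero for large $s$. Therefore

$$\kappa_2\int_0^t\ \sum_{\text{spikes},\ |n|\le K-1}T_n^{p-2}\,dt'\le CK^4.$$

Let $\sigma_K$ be the energy in these spikes. Hölder's inequality gives

$$\frac1t\int_0^t\sigma_K^{p-2}\,dt'\le\frac{CK^{p+1}}{N^{p+2}}=CN^{-1/2}.$$

The energy outside the window tends to zero by (14). ∎

### C. Lower bound

Take $q=q_0$, and let $r$ attain the maximum in Eq. (3). For at least half of the times in $[0,t]$, the sites covered by Eq. (10) with $h=1$ carry energy at least $1/2$. This is trivial for $r=1$, and follows from Lemma 5 for $r=2$.

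At each such time $t'$, Eq. (10) and the monotonicity of $F$ give

$$\tfrac12\le C\,\mathcal D_r(t')^{(1-q)/\Gamma}F(t).$$

Lemma 2 then gives $F(t)\ge c\,\kappa_rt\,F(t)^{-\Gamma/(1-q)}$. Since $\Gamma+1-q=z_r$,

$$F(t)\ge c_0N^{1-q}.\tag{15}$$

Choose $X$ so large that, by (12) and (14), the sites $|n|>XN$ contribute at most $c_0N^{1-q}/3$ to $F$. Then choose $c$ so small that the other sites with $T_n<c/N$ contribute at most the same amount.

If $\mathcal N$ sites have $T_n\ge c/N$, they contribute at most $\mathcal N^{1-q}$. Hence $\mathcal N\ge c'N$, while energy conservation gives $\mathcal N\le N/c$. At least half of these sites have $|n|\ge\mathcal N/5$, which gives the lower bound in (4). Decreasing $c$ if necessary completes the proof of Theorem 1. ∎

## V. SPECIAL CASE

When every resonance is matched, the puff has a sharp front.

**Theorem 2.** *If $\kappa_1=0$, then for all large $N=N(t)$,*

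$$\mu(CN,t)\le2\mu(N,0)+e^{-N},\tag{16}$$

*where $C$ depends only on $L$.*

*Proof.* We use an iteration of Stampacchia's type, with $q=q_0$. Let $\bar\mu(X)=\sup_{t'\le t}\mu(X,t')$. For $\ell\ge4L$, take a smooth cutoff $f$ equal to 0 on $|n|\le X+\ell/2$ and to 1 on $|n|\ge X+\ell$. By matching, $|f[\alpha]|\le C\ell^{-2}$, and $f[\alpha]=0$ unless $\alpha$ lies beyond $X$.

Equation (14) and Hölder's inequality give

$$\int_0^t\kappa_2\mathcal D_2^\nu\,dt'\le CN^{z(1-\nu)+(1-q)\nu}=CN^2.$$

Put $\zeta=(1+3\theta)/2>1$. Lemma 4 yields

$$\bar\mu(X+\ell)\le\mu(X,0)+C(N/\ell)^2\,\bar\mu(X)^{\zeta}.\tag{17}$$

Choose $X_1=N$ and $X_{j+1}=X_j+bN/j^2$ for $j\le\sqrt N$, with $b\ge4L$. Write $Y_j=\bar\mu(X_j)$. If some $Y_j\le2\mu(N,0)$, we are done. Otherwise $Y_{j+1}\le2Cb^{-2}j^4Y_j^\zeta$, so

$$\zeta^{-j-1}\ln Y_{j+1}\le\zeta^{-j}\ln Y_j+\zeta^{-j-1}\ln(2Cj^4/b^2).\tag{18}$$

Sum (18), using $Y_1\le1$. For a large constant $b$, this gives $Y_j\le\exp(-\zeta^j)$ for $j\ge2$. Finally take $j=\lfloor\sqrt N\rfloor$, and note that $X_j\le(1+2b)N$. ∎

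The bounds (14) and (16) did not use the lower bound in (D). By continuity of the flow in $\ell^1$, the upper bound in (4) and Eq. (16) extend to all nonnegative data with finite moments, including compactly supported puffs.

## VI. TRANSPORT EQUATIONS

Suppose now that only family $r$ is present, with $\kappa_r=1$, and that all its resonances have $p$ legs. Let the network and its couplings be independent of time and invariant under lattice shifts. Define

$$c_\alpha=\frac1{r!}\sum_i\lambda_in_i^r,\qquad D=\sum_{\alpha\ \text{mod shifts}}w_\alpha c_\alpha^2>0.$$

Treat $N$ as a free parameter, and put $\rho_N(\xi,\tau)=NT_{\lfloor N\xi\rfloor}(N^z\tau)$.

**Theorem 3.** *Every sequence $N\to\infty$ has a subsequence along which $\rho_N\to\rho$ in $L^1(\mathbb R\times[0,\Theta])$ for every $\Theta$. For almost every $\tau$, the limit is a continuous probability density, and $1/\rho\in H^r_{\rm loc}(\{\rho>0\})$. It solves*

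$$\partial_\tau\rho=(-1)^rD\,\partial_\xi^r\!\left(\rho^p\,\partial_\xi^r\rho^{-1}\right),\qquad\rho(\cdot,0)=\delta_0,\tag{19}$$

*in the sense of distributions, with the flux set to zero where $\rho=0$. For $r=2$, the support lies in $|\xi|\le C\tau^{1/z}$.*

*Proof.* Fix $q=q_0$ and $\phi\in C_c^\infty$. Put

$$\widetilde{\mathcal D}_N(\tau)=N^\Gamma\mathcal D_r(N^z\tau),\qquad J_N(\tau)=\frac{d}{d\tau}\sum_n\phi(n/N)\,T_n(N^z\tau).$$

By (14), $\widetilde{\mathcal D}_N$ is bounded in $L^1(0,\Theta)$. By Lemma 4, $|J_N|\le C\widetilde{\mathcal D}_N^{\,\nu}$, so $J_N$ is bounded in $L^{1/\nu}(0,\Theta)$.

The moment bound and the Arzelà–Ascoli theorem give a subsequence along which $\rho_N(\cdot,\tau)$ converges weakly to a probability measure $\rho(\cdot,\tau)$ for every $\tau$. For $r=2$, Lemma 5 lets us also require $\sigma(N^z\tau)\to0$ for almost every $\tau$.

Fix such a $\tau$, and any further subsequence with $\widetilde{\mathcal D}_N(\tau)\le Q$. Let $\rho_N^\circ$ be $\rho_N$ with its 1-spikes set to zero if $r=2$, and $\rho_N$ itself if $r=1$. Equation (10) bounds $\rho_N^\circ$ uniformly. Wherever $\rho_N^\circ\ge\eta>0$, Eq. (9) gives a modulus of continuity on a neighborhood whose size does not depend on $N$. Hence $\rho_N^\circ\to\rho$ locally uniformly, $\rho$ is continuous, and $\rho_N\to\rho$ in $L^1(\mathbb R)$.

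Consider a compact interval on which $\rho>0$. The basic resonances with $h=1$ bound $N^r\nabla^r(1/\rho_N)$ in $L^2$ there, where $\nabla$ is the lattice difference. This quantity therefore converges weakly to $\partial_\xi^r\rho^{-1}$. Lower semicontinuity also gives

$$\int_{\rho>0}\rho^{p+q}(\partial_\xi^r\rho^{-1})^2\,d\xi\le CQ.$$

Each $f[\alpha]$ is a finite combination of $r$th differences, with coefficients summing to $c_\alpha$. So the part of $J_N$ coming from the interval converges to the corresponding part of the absolutely convergent integral

$$J(\tau)=D\int_{\rho>0}\phi^{(r)}\rho^p\,\partial_\xi^r\rho^{-1}\,d\xi.$$

Finitely many such intervals cover $\{\rho\ge\eta\}\cap\operatorname{supp}\phi$. The rest of the support carries energy $O(\eta)+o(1)$, so by Lemma 4 it contributes $O(\eta^{1/2})+o(1)$ to $J_N$. Letting $\eta\to0$ gives $J_N(\tau)\to J(\tau)$.

By Fatou's lemma, $\liminf\widetilde{\mathcal D}_N(\tau)$ is finite for almost every $\tau$, so $J$ is defined almost everywhere. We have shown that $(J_N-J)\mathbf 1_{\{\widetilde{\mathcal D}_N\le Q\}}\to0$ almost everywhere. The excluded times have measure at most $C/Q$. Thus $J_N\to J$ in measure, and hence in $L^1$ by the $L^{1/\nu}$ bound.

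The same argument applies to $\|\rho_N-\rho\|_{L^1(\mathbb R)}\le2$. Integrating in time gives

$$\int\phi\,\rho(\cdot,\tau)\,d\xi=\phi(0)+\int_0^\tau J\,d\tau',$$

which is Eq. (19). The statement on the support follows from Theorem 2. ∎

## VII. SUMMARY AND FINAL REMARKS

Table I compares the results with the predictions of Ref. [5].

| Resonances | Width in Ref. [5] | Width proved here | $\partial_\tau\rho$ for uniform couplings |
|---|---|---|---|
| Three-wave, unmatched | $t^{1/3}$ | $t^{1/3}$ | $\frac D2\,\partial_\xi^2\rho^2$ |
| Four-wave, unmatched | $t^{1/4}$ | $t^{1/4}$ | $\frac D3\,\partial_\xi^2\rho^3$ |
| Three-wave, matched | $t^{1/3}$ | $t^{1/5}$ | $D\,\partial_\xi^2(\rho^3\partial_\xi^2\rho^{-1})$ |
| Four-wave, matched | $t^{1/4}$ | $t^{1/6}$ | $D\,\partial_\xi^2(\rho^4\partial_\xi^2\rho^{-1})$ |
| Matched three-wave with unmatched four-wave | $t^{1/3}$ | $t^{1/4}$ | not derived |

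*Table I. Spreading laws for Eq. (1) under assumptions (A)–(D).*

The exponent is universal in a strong sense, since bounded disorder and time dependence of the couplings cannot change it. It is not fixed by the number of waves alone, however. Matching adds two to $z$, and the last row shows that four-wave interactions can then dominate three-wave ones. For $p_1=p_2$ and $\kappa_1\ll\kappa_2$, Eq. (3) places the crossover at $\Delta n\asymp(\kappa_2/\kappa_1)^{1/2}$. Narrower puffs follow the matched law.

The golden-rule dynamics also differs from the comb description of Ref. [5]. Every moment is finite and scales with the same length, which excludes Lévy flights. The limiting equations are local in space and time, and subdiffusion results from the dilution of the puff. For finite-range networks satisfying (A)–(D), Theorem 3 justifies the formal reductions to second and fourth order made in Refs. [7,8] for four classical waves.

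Three limitations remain. The kinetic equation, with one intensity per site, is our starting point and is not derived from the Hamiltonian flow. Assumption (A) excludes the zero-frequency resonance, so we make no claim about staircases. Finally, we have not proved uniqueness or self-similarity of the fourth-order limit.

## APPENDIX A: THE DISCRETE BERNIS INEQUALITY

We prove Lemma 1. For $r=1$, take the basic resonance with $p-1$ legs on the hotter end of the bond. It has

$$d_\alpha\ge L^{-2}a^{p-1}b^{q-1}(1-b/a)^2\ge L^{-2}B_1.$$

For $r=2$, fix a bond length $h$ and one of the $h$ sublattices, and relabel it so that $h=1$. Put $x=T_n/T_{n+1}$ and $y=T_n/T_{n-1}$. Matching forces the two outer legs of a basic resonance to have equal $\lambda$. The basic resonance centered on $n$ therefore has $d_\alpha\ge L^{-2}E_n$, where

$$E_n=T_n^\gamma\,\frac{(x+y-2)^2}{xy\,\max(1,x,y)^q}.\tag{A1}$$

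If $x\ge3$, then $x+y-2\ge\max(x,y)/3$. This gives

$$E_n\ge\tfrac19T_n^\gamma x^{-q}\quad(x\ge3),\qquad E_n\ge\tfrac1{27}T_n^\gamma\quad(x\ge3,\ y\le3).\tag{A2}$$

Let $B_n^+$ be the value of $B_2$ on the bond $(n,n+1)$ if $x>1$, and zero otherwise. Define

$$H_n=T_{n+1}^\gamma\,(1-T_{n+1}/T_n)_+^3.$$

We claim that

$$B_n^+\le6(H_{n-1}-H_n)+CE_n.\tag{A3}$$

If $x\le1$, then $B_n^+=H_n=0$. If $x\ge3$, both $B_n^+$ and $H_n$ are at most $T_n^\gamma x^{-q}\le9E_n$. So (A3) holds in these two cases.

If $1<x<3$, put $u=x-1$ and $v=(1-y)_+$. Then $B_n^+\le T_n^\gamma u^4$, and

$$H_n\le T_n^\gamma\frac{u^3}{1+u}\le T_n^\gamma\left(u^3-\frac{u^4}3\right).$$

By convexity and Young's inequality,

$$\frac{H_{n-1}}{T_n^\gamma}=v^3\ge u^3-3u^2|u-v|\ge u^3-\frac{u^4}6-\frac{27}2(u-v)^2.$$

It remains to check that $T_n^\gamma(u-v)^2\le27E_n$. For $y\le3$, this follows from $|u-v|\le|x+y-2|$. For $y>3$, we have $x+y-2\ge2y/3$, so $E_n\ge4T_n^\gamma/27$, while $(u-v)^2\le4$. This proves (A3).

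Since $0\le H_n\le T_{n+1}$, the differences in (A3) telescope, and $\sum_nB_n^+\le C\sum_nE_n$. Reflection gives the same bound for the bonds with $x<1$. Summing over sublattices and bond lengths proves the lemma, with a constant independent of $q$. ∎
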